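\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsmath}
\usepackage[hmargin=3cm, vmargin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{prop}{Proposition}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}

\begin{document}
\title{The Ceresa class of Beauville's quartic is killed by $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological proof of Beauville's theorem that the curve
$y^3+x^4+x=0$ has torsion Ceresa class. It shows that the order of this class
divides $9$.
\end{abstract}
\maketitle

\section{Introduction}
A point $p$ on a smooth projective complex curve $C$ of genus $\geq 3$
determines an embedding of $C$ in its Jacobian $J$, sending $p$ to $0$. The
\emph{Ceresa cycle} $[C]-[-C]$ bounds a $3$-chain in $J$, and integration over
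this chain defines the \emph{Ceresa class} $\mathfrak{c}_p(C)$ in the
intermediate Jacobian
\[
\mathfrak{J}=\bigl(F^2H^3(J,\CC)\bigr)^*/H_3(J,\ZZ).
\]
All we will use from this definition is that $\mathfrak{J}$ is a quotient of
$H_3(J,\CC)=\bigwedge^3H_1(C,\CC)$, and that the construction commutes with
automorphisms of $J$.

Beauville \cite{B} found a smooth plane quartic, hence a non-hyperelliptic
curve of genus $3$, whose Ceresa class is torsion. The class is fixed by an
automorphism $\sigma$ of order $9$, and he proves that $\sigma$ has only
finitely many fixed points in $\mathfrak{J}$. For this he writes down the
holomorphic forms on $C$, computes the action of $\sigma$ on them, and checks
the resulting eigenvalues on the two Hodge components of the tangent space of
$\mathfrak{J}$.

With heavier tools, the cycle itself was later shown to be torsion modulo
algebraic equivalence \cite{BS}, and then modulo rational equivalence
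\cite{LS}. Laga and Shnidman deduce the latter result from the vanishing of the
$\sigma$-invariants in $H^3(J)$, which is equivalent to Beauville's finiteness
statement. Related conditions on invariants were used for other curves in
\cite{BLLS} and \cite{QZ}.

We keep Beauville's automorphism and his idea of exploiting the invariance of
the class, and like \cite{BLLS, QZ, LS} we work with the full (co)homology. The
simplification is that the required vanishing follows directly from the
rationality of $C/\langle\sigma^3\rangle$. No differential form has to be
computed, and neither the Hodge types nor the tangent space of $\mathfrak{J}$
play any role. Summing over the powers of $\sigma$ then gives an explicit bound
on the order.

\section{The result}
\begin{prop}
For the plane quartic $C: X^4+XZ^3+Y^3Z=0$ and the point $p=(0,0,1)$, we have
$9\,\mathfrak{c}_p(C)=0$.
\end{prop}

\noindent\textit{Proof} : Put $x=X/Z$, $y=Y/Z$, $\zeta=e^{2\pi i/9}$ and
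$\rho=\zeta^3$. The automorphism $\sigma:(x,y)\mapsto(\rho x,\zeta y)$ of $C$
fixes $p$. Its action on $J$ therefore preserves $C$ and $-C$, so it fixes
$\mathfrak{c}_p(C)$.

The quotient of $C$ by $\sigma^3:(x,y)\mapsto(x,\rho y)$ is the $x$-line, so
$H_1(C,\QQ)^{\sigma^3}\cong H_1(\PP^1,\QQ)=0$. As $\sigma^9=1$, the action of
$\sigma$ on $H_1(C,\QQ)\cong\QQ^6$ is annihilated by
\[
t^6+t^3+1=(t^3-\rho)(t^3-\bar\rho).
\]
This cyclotomic polynomial is irreducible over $\QQ$ and has degree $6$, so it
is the characteristic polynomial of $\sigma$.

Hence each eigenvalue of $\sigma$ on $\bigwedge^3H_1(C,\CC)$ is a product $abc$
of three \emph{distinct} roots of this polynomial. If these are the three roots
of one cubic factor, then $abc$ is $\rho$ or $\bar\rho$. If not, we may assume
$a^3=\rho$ and $b^3=\bar\rho$, and then $(abc)^3=c^3\neq1$. In both cases
$abc\neq1$. It follows that $1+\sigma+\dots+\sigma^8$ is zero on
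$\bigwedge^3H_1(C,\CC)$, hence on its quotient $\mathfrak{J}$. Applying it to
$\mathfrak{c}_p(C)$ gives $9\,\mathfrak{c}_p(C)=0$.\qed

\begin{thebibliography}{BLLS}

\bibitem[B]{B} A. Beauville: \textsl{A non-hyperelliptic curve with torsion
Ceresa class}. C. R. Math. Acad. Sci. Paris \textbf{359} (2021), no.~7,
871--872.

\bibitem[BS]{BS} A. Beauville, C. Schoen: \textsl{A non-hyperelliptic curve
with torsion Ceresa cycle modulo algebraic equivalence}.
\texttt{arXiv:2106.08390}.

\bibitem[BLLS]{BLLS} D. Bisogno, W. Li, D. Litt, P. Srinivasan:
\textsl{Group-theoretic Johnson classes and non-hyperelliptic curves with
torsion Ceresa class}. \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023),
Art.~8.

\bibitem[LS]{LS} J. Laga, A. Shnidman: \textsl{Vanishing criteria for Ceresa
cycles}. \texttt{arXiv:2406.03891}.

\bibitem[QZ]{QZ} C. Qiu, W. Zhang: \textsl{Vanishing results in Chow groups for
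the modified diagonal cycles}. \texttt{arXiv:2209.09736}.

\end{thebibliography}
\end{document}
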